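# A Short Proof of the Dot-Depth One Theorem for Finite and Infinite Words

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kufleitner and Lauser characterized the regular languages of finite and infinite words that are definable in alternation-free first-order logic with order and successor. Their characterization combines Knast's identity with a condition on linked pairs. We give a short, self-contained proof. The algebra reduces to one lemma, which says that certain products depend only on the $\mathcal R$-class of the left factor and the $\mathcal L$-class of the right factor. The combinatorics reduces to one extremal choice among occurrences of two subwords. Infinite words are handled by passing to finite prefixes.

Knast's theorem for finite words is not assumed and follows from the same argument. The bound on the degree of the monomials needed for a recognizing monoid $M$ drops from $4|M|^2$ to $2|M|^2$.

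## 1 Introduction

The dot-depth hierarchy of Cohen and Brzozowski [2] classifies the star-free languages, and by a theorem of Thomas [16] its levels correspond to quantifier alternation in first-order logic. The first level consists of the languages definable by Boolean combinations of existential sentences. Knast [5] characterized this level over finite words by an identity, which defines a class $\mathbf{B_1}$ of finite semigroups. Kufleitner and Lauser [7] extended the result to infinite words. Their main theorem concerns the fragment $\mathbb B\Sigma_1[<,+1,\min]$ over finite and infinite words together, and they also treat three other combinations of signature and models.

We reprove all four theorems. The difficult step is to show that, under a homomorphism satisfying Knast's identity, two words have $\mathcal R$-equivalent images if they lie in the same monomials up to a certain degree. Our argument for this has four parts.

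1. We read a finite word as a path whose vertices carry idempotents. Factors of the word become single edges, so overlapping factors never have to be merged or compared.
2. We mark the $\mathcal R$-class changes in one path and the $\mathcal L$-class changes in the other. An extremal choice gives a common subword of the paths that covers all marks (Lemma 9).
3. Along this subword, a single chain of equalities leads from the image of one word to the image of a prefix of the other. Lemma 1 justifies the chain, and it also supplies the hypothesis of Lemma 9.
4. An infinite word lies in the same monomials of bounded degree as its long prefixes. So the statement for finite words suffices.

### Related Work

Knast's proof [5, 6] and its simplification by Thérien [15] use graphs and finite categories. Place and Zeitoun [11, 12] obtain Knast's theorem from characterizations of much more general classes, proved by means of language covers. These results concern finite words.

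The closest proofs are those of Kufleitner and Lauser, in [7] and, for finite words, in [8]. Both extend Klíma's proof [4] of Simon's theorem [13]. We follow the same plan of aligning the $\mathcal R$-factorization of one word with the $\mathcal L$-factorization of the other, and the red and blue positions below come from this line of work. Table 1 shows what replaces the individual steps. The price of these replacements is the short path construction in Section 3.

| Step | In [7] | In [8] | Here |
|---|---|---|---|
| Class changes are leftmost or rightmost | Prop. 4 | Lemmas 8, 14, 15 | special case of Lemma 1 |
| Alignment | joins, subfactorizations and greedy factorizations in Prop. 13 | case analysis of overlaps in Lemma 16 | one maximal choice, Lemma 9 |
| Substitution | Lemmas 3, 11 | Lemma 17, Prop. 18 | Lemma 1 |
| Infinite words | Lemma 12, Prop. 13 | not treated | finite prefixes |

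Table 1: The steps of the difficult direction

Several other ingredients have earlier sources. Lemma 1 is a symmetric form of the substitution rule [7, Lemma 3]. The path construction is a version of the idea behind the delay theorem of Straubing [14] and Tilson [17]; see also [10]. The translation between sentences and monomials goes back to Thomas [16]. For the linked pair condition and its topological meaning, see [3, 9].

To our knowledge, the extremal proof of the alignment and the resulting organization of the argument are new. A maximal choice also occurs in [7, Proposition 13]. There it selects a prefix of an infinite word, and the alignment is proved separately.

## 2 Preliminaries

### 2.1 Languages

Fix a finite nonempty alphabet $\Gamma$ and let $\Gamma^\infty=\Gamma^*\cup\Gamma^\omega$. We write $1$ for the empty word and put $1^\omega=1$. Positions are numbered from $1$. For a set $X$ of positions of a word $\alpha$, the *subword* $\alpha(X)$ consists of the letters at these positions, read in order.

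For $n\ge1$ and $w_1,\dots,w_n\in\Gamma^*$, we call

$$w_1\Gamma^*w_2\cdots\Gamma^*w_n\Gamma^\infty \qquad\text{and}\qquad w_1\Gamma^*w_2\cdots\Gamma^*w_n$$

an *open* and a *closed monomial*, respectively, of *degree* $|w_1\cdots w_n|$. There are finitely many monomials of each degree. On finite words, an open monomial agrees with a closed one of the same degree. Boolean combinations are always finite.

We write $\alpha\equiv_d\beta$ if $\alpha$ and $\beta$ lie in the same open monomials of degree at most $d$. A word lies in an open monomial exactly when one of its finite prefixes does. Hence

$$u\equiv_d\alpha\quad\text{for all sufficiently long finite prefixes } u \text{ of }\alpha. \tag{1}$$

For finite $\alpha$, this refers to $u=\alpha$.

A finite set $X$ of positions of $\alpha$ determines an open monomial $P(\alpha,X)$ of degree $|X|$ containing $\alpha$. Here $w_1$ is the longest prefix of $\alpha$ inside $X$, possibly empty, and $w_2,\dots,w_n$ are the factors at the other maximal intervals of $X$. Every $\beta\in P(\alpha,X)$ contains a *copy* of $X$. This is a strictly increasing, letter-preserving map $\theta$ from $X$ to the positions of $\beta$, with $\theta(1)=1$ if $1\in X$, and with $\theta(x+1)=\theta(x)+1$ if $x,x+1\in X$.

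If $\alpha$ is finite and its last position is in $X$, we may omit the final $\Gamma^\infty$. Words in the resulting closed monomial contain a copy that also preserves the last position.

### 2.2 First-Order Logic

Variables denote positions. The atomic formulas are $\top$, the letter tests $\lambda(x)=a$, the comparisons $x<y$ and $x=y+1$, and the tests $\min(x)$ and $\max(x)$ for the first and the last position. For $\mathcal C\subseteq\{<,+1,\min,\max\}$, a sentence of $\Sigma_1[\mathcal C]$ has the form $\exists x_1\cdots\exists x_n\colon\psi$, where $\psi$ is quantifier-free and uses only $\top$, letter tests and predicates from $\mathcal C$. The Boolean combinations of these sentences form $\mathbb B\Sigma_1[\mathcal C]$.

A sentence defines the set of its models in $\Gamma^\infty$. For definability *over* $\Gamma^*$ or $\Gamma^\omega$, we keep only the models in that set.

### 2.3 Finite Semigroups and Finite Monoids

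In a monoid $M$, we write $p\le_{\mathcal R}q$ if $p\in qM$, and $p\le_{\mathcal L}q$ if $p\in Mq$. The associated equivalences are $\mathcal R$ and $\mathcal L$. Let $S$ be a finite semigroup and let $n\geq 1$ be such that all $n$-th powers in $S$ are idempotent. Then $S\in\mathbf{B_1}$ means that *Knast's identity*

$$(exfy)^n\,exf\,(tesf)^n=(exfy)^n\,esf\,(tesf)^n$$

holds for all $s,t,x,y\in S$ and all idempotents $e,f\in S$.

### 2.4 Recognizability

Let $h:\Gamma^*\to M$ be a homomorphism to a finite monoid, and write $[s]=h^{-1}(s)$. A pair $(s,e)$ with $se=s$ and $e^2=e$ is *linked*. By Ramsey's theorem, the sets $[s][e]^\omega$ of linked pairs cover $\Gamma^\infty$. We say that $h$ *recognizes* $L\subseteq\Gamma^\infty$ if each of these sets is contained in $L$ or disjoint from $L$.

We call $h$ *$\mathcal R$-closed for $L$* if

$$[s][e]^\omega\subseteq L\iff[t][f]^\omega\subseteq L$$

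for all linked pairs $(s,e)$ and $(t,f)$ with $s\mathrel{\mathcal R}t$. We call it *$\mathcal R^+$-closed for $L$* if this holds whenever, in addition, $e\ne1\ne f$. Replacing $M$ by $h(\Gamma^*)$ preserves recognition and both properties.

Nonempty words $p,q$ are *syntactically congruent* for $L$ if, for all $u,v,w\in\Gamma^*$,

$$upvw^\omega\in L\iff uqvw^\omega\in L\qquad\text{and}\qquad u(pv)^\omega\in L\iff u(qv)^\omega\in L.$$

The classes form the semigroup $\mathrm{Synt}(L)$. Adjoining a new identity gives the *pure syntactic homomorphism* $h_+:\Gamma^*\to\mathrm{Synt}(L)\mathbin{\dot\cup}\{1\}$. Adjoining an identity only if $\mathrm{Synt}(L)$ has none gives the *syntactic homomorphism* $h_L$. Both are surjective.

A language is *regular* if its finite words form a regular language and its infinite words form an $\omega$-regular language. Apart from Ramsey's theorem, we use just one standard fact [1, 9]: if $L$ is regular, then $\mathrm{Synt}(L)$ is finite, and $h_+$ is computable and recognizes $L$.

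## 3 Algebraic Properties

In this section, $h:\Gamma^*\to M$ is a surjective homomorphism to a finite monoid, $S=h(\Gamma^+)$ is in $\mathbf{B_1}$, and $k=|M|$. The first lemma is the only place in the difficult direction where Knast's identity is used.

**Lemma 1.** *Let $e,f\in S$ be idempotent, and let $p\in Me$, $q\in eM$, $p'\in Mf$ and $q'\in fM$. If $p\mathrel{\mathcal R}p'$ and $q\mathrel{\mathcal L}q'$, then $pq=p'q'$. In particular, $\mathcal R$-equivalent elements of $Me$ are equal, and so are $\mathcal L$-equivalent elements of $eM$.*

*Proof:* Write $p'=px$, $p=p'y$, $q=sq'$ and $q'=tq$. These equations remain true if we replace $x,y,s,t$ by $exf,fye,esf,fte$, which lie in $S$. After this replacement, Knast's identity reads $(xy)^nx(ts)^n=(xy)^ns(ts)^n$. Since $p=pxy$ and $q'=tsq'$, we get

$$p'q'=p\,(xy)^nx(ts)^n\,q'=p\,(xy)^ns(ts)^n\,q'=psq'=pq.$$

For the last sentence, take $f=e$ together with $q=q'=e$ or $p=p'=e$. □

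To apply Lemma 1, we need an idempotent at each position of a word. Call $z\in\Gamma^*$ *stable* if $e\,h(z)=h(z)$ for some idempotent $e\in S$. Call it *minimal* if it is stable and no proper suffix of it is stable. For each minimal $z$, we fix such an idempotent $e_z$.

**Lemma 2.** *Minimal words are shorter than $k$. A word that is stable or has length at least $k$ has exactly one minimal suffix.*

*Proof:* In a word of length at least $k$, two of the $k+1$ shortest suffixes have the same image, say $h(yz)=h(z)$ with $y\neq1$. The idempotent power of $h(y)$ shows that the proper suffix $z$ is stable. Finally, if a word has a stable suffix, then the shortest one is its only minimal suffix. □

We form a graph whose vertices are the minimal words. Its *edges* are the words $\delta=za$ with $z$ minimal and $a\in\Gamma$, so they have length at most $k$. The source of $\delta$ is $z$. Since $za$ is stable, it has a minimal suffix $z'$, and this is the target of $\delta$. Write $za=yz'$ and put $g(\delta)=e_z\,h(y)\,e_{z'}$. Then

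$$g(\delta)\in e_zMe_{z'}\qquad\text{and}\qquad g(\delta)\,h(z')=h(z)\,h(a). \tag{2}$$

Let $u=wa_1\cdots a_n$ with $|w|=k$ and $a_i\in\Gamma$. For $0\le i\le n$, let $z_i$ be the minimal suffix of $wa_1\cdots a_i$. By uniqueness of minimal suffixes, the edge $\delta_i=z_{i-1}a_i$ leads from $z_{i-1}$ to $z_i$. The *path* of $u$ is $\pi(u)=\delta_1\cdots\delta_n$, regarded as a word whose letters are edges.

**Lemma 3.** *Let $u,v\in\Gamma^*$ have length at least $k$. If $u\equiv_{(\ell+1)k}v$, then $\pi(u)$ and $\pi(v)$ have the same subwords of length at most $\ell$.*

*Proof:* By uniqueness of minimal suffixes, an edge $\delta$ is the $i$-th letter of $\pi(u)$ if and only if the factor $\delta$ ends at position $k+i$ of $u$. The same holds for $v$. So a subword of $\pi(u)$ of length at most $\ell$ corresponds to at most $\ell$ factors of $u$.

Let $X$ consist of the positions of these factors and the first $k$ positions. Then $|X|\le(\ell+1)k$, so $v\in P(u,X)$. In a copy of $X$ in $v$, the same factors end in the same order, all after position $k$. Thus the subword occurs in $\pi(v)$. The converse is symmetric. □

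## 4 The Fragment $\mathbb B\Sigma_1[<,+1,\min]$ over $\Gamma^\infty$

We now come to the main theorem, which is [7, Theorem 5].

**Theorem 4.** *Let $L\subseteq\Gamma^\infty$ be regular. Let $\eta$ be $h_+$, or let it be $h_L$ provided that $h_L$ recognizes $L$. Then the following conditions are equivalent.*

1. *$L$ is a Boolean combination of open monomials.*
2. *$L$ is definable in $\mathbb B\Sigma_1[<,+1,\min]$.*
3. *$\mathrm{Synt}(L)\in\mathbf{B_1}$, and $\eta$ is $\mathcal R$-closed for $L$.*
4. *Some homomorphism $h:\Gamma^*\to M$ with $h(\Gamma^+)\in\mathbf{B_1}$ recognizes $L$ and is $\mathcal R$-closed for $L$.*

*If "4" holds, then monomials of degree at most $2|M|^2$ suffice in "1".*

**Remark 5.** In [7], condition "3" is stated for $h_L$, which is taken to recognize every regular language. This can fail when $\mathrm{Synt}(L)$ already has an identity, and the proviso cannot be dropped. For $L=\Gamma^\omega$, the homomorphism $h_L$ is trivial and hence $\mathcal R$-closed, but "1" fails by (1). With $h_+$, the theorem applies to every regular language.

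Lemmas 6 to 8 give the routine implications. They also cover closed monomials, for use in the later sections. The difficult implication rests on Lemma 9 and Proposition 10.

**Lemma 6.** *The languages definable in $\mathbb B\Sigma_1[<,+1,\min]$ are the Boolean combinations of open monomials. Those definable in $\mathbb B\Sigma_1[<,+1,\min,\max]$ are the Boolean combinations of open and closed monomials.*

*Proof:* To define an open monomial, quantify one position for each letter of $w_1\cdots w_n$. Prescribe the letters and their order, require consecutive positions within each $w_i$, and apply $\min$ to the first letter of $w_1$ if there is one. For a closed monomial with $w_n\ne1$, also apply $\max$ to the last letter. Any other closed monomial is $\{1\}$ or the intersection of an open monomial with $\Gamma^*$. The language $\{1\}$ is defined by $\neg\exists x\colon\top$, and $\Gamma^*$ by the disjunction of this sentence with $\exists x\colon\max(x)$.

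Conversely, let $\varphi=\exists x_1\cdots\exists x_n\colon\psi$. The case $n=0$ is trivial, so assume $n\geq 1$ and let $\alpha\models\varphi$. Choose witnesses, and let $X$ consist of position $1$, the witnesses, and their successors where these exist. Consider the monomial $P(\alpha,X)$. If $\varphi$ uses $\max$ and $\alpha$ is finite, add the last position to $X$ and use the closed monomial instead.

In any word of the chosen monomial, a copy of $X$ preserves the atomic formulas of $\psi$ on the witnesses. It also preserves their negations: position $1$ takes care of $\neg\min$, and the successors take care of $\neg\max$ and $x\ne y+1$. So the monomial contains $\alpha$ and consists of models of $\varphi$. Its degree is at most $2n+2$. Hence $\varphi$ defines a finite union of monomials, all of which are open if $\max$ is not used. □

**Lemma 7.** *If $L$ is a Boolean combination of open and closed monomials, then $\mathrm{Synt}(L)\in\mathbf{B_1}$.*

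*Proof:* Choose $N$ larger than the degrees of these monomials and such that all $N$-th powers in $\mathrm{Synt}(L)$ are idempotent. Let $P$ be one of the monomials. Suppose a word in $P$ has a factor $z^N$ with $z\ne1$. Then one of the $N$ occurrences of $z$ avoids the factors $w_i$ witnessing membership, and it may be replaced by any finite word. So we stay in $P$ when we replace $z^N$ by any $z^Nwz^N$, and when we replace $z^{N+1}$ by $z^N$.

Let $e,f,s,t,x,y\in\Gamma^+$, put $E=e^N$ and $F=f^N$, and consider

$$p=(ExFy)^N\,ExF\,(tEsF)^N,\qquad q=(ExFy)^N\,EsF\,(tEsF)^N.$$

Replacing the middle $F$ of $p$ by $FyEsF$ and then deleting one factor $ExFy$ gives $q$. Replacing the middle $E$ of $q$ by $ExFtE$ and then deleting one factor $tEsF$ gives $p$. Hence $up\gamma\in P\iff uq\gamma\in P$ for all $u\in\Gamma^*$ and $\gamma\in\Gamma^\infty$.

In particular, $u(pv)^m\in P\iff u(qv)^m\in P$ for all $v\in\Gamma^*$ and all $m$. If $P$ is open, then (1) gives $u(pv)^\omega\in P\iff u(qv)^\omega\in P$. If $P$ is closed, it contains neither word. Thus $p$ and $q$ are syntactically congruent for $L$, which proves Knast's identity. □

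**Lemma 8.** *Let $h$ be surjective and recognize $L$. If $L$ is a Boolean combination of open monomials, then $h$ is $\mathcal R$-closed for $L$. If $L$ is a Boolean combination of open and closed monomials, then $h$ is $\mathcal R^+$-closed for $L$.*

*Proof:* Let $d$ bound the degrees, and let $(s,e)$ and $(t,f)$ be linked pairs with $s\mathrel{\mathcal R}t$. Choose $z\in[s]$ lying in as many open monomials of degree at most $d$ as possible. If $h(zw)\mathrel{\mathcal R}s$, then $zw$ extends to a word in $[s]$. Extending a word preserves membership in open monomials, so maximality gives $zw\equiv_dz$.

Choose words $x,\hat e,\hat f$ with $h(zx)=t$, $h(\hat e)=e$ and $h(\hat f)=f$. All the words $z\hat e^{\,i}$ and $zx\hat f^{\,i}$ are $\equiv_d$-equivalent to $z$. By (1), so are $\alpha=z\hat e^{\,\omega}\in[s][e]^\omega$ and $\beta=zx\hat f^{\,\omega}\in[t][f]^\omega$. If $e\ne1\ne f$, then $\alpha$ and $\beta$ are infinite and lie in no closed monomial. In both cases of the lemma we obtain $\alpha\in L\iff\beta\in L$. The claim follows because $h$ recognizes $L$. □

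We turn to the difficult implication. A set $X=\{X_1<\dots<X_r\}$ of positions of a finite word is *leftmost* if, for each $i$, the letter at $X_i$ does not occur strictly between $X_{i-1}$ and $X_i$, where $X_0=0$. By induction on $i$, every occurrence $x_1<\dots<x_r$ of the same subword then satisfies $X_i\le x_i$. *Rightmost* sets are defined dually.

**Lemma 9.** *Let $X$ be a leftmost set of positions of a finite word $U$, and let $Y$ be a rightmost set of positions of a finite word $V$. Suppose $U$ and $V$ have the same subwords of length at most $|X|+|Y|$. Then $U(I)=V(J)$ for some sets of positions $I\supseteq X$ and $J\supseteq Y$.*

*Proof:* A *placement* in a word is a pair $(x,y)$, where $x=(x_i)$ is an occurrence of the subword $U(X)$ and $y=(y_j)$ is an occurrence of the subword $V(Y)$. The two may share positions. The *shape* of the placement is the matrix with entries $\operatorname{sgn}(y_j-x_i)$. The shape determines the subword read at $x\cup y$.

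By hypothesis, $U$ has a placement, and the same shapes occur in $U$ and in $V$. Among these shapes, choose one with the largest sum of entries. Let $(x,y)$ realize it in $U$, and let $(x',y')$ realize it in $V$.

Replacing $x$ by $X$ decreases no entry, since $X$ is leftmost. Replacing $y'$ by $Y$ decreases no entry, since $Y$ is rightmost. By maximality, both $(X,y)$ and $(x',Y)$ still have the chosen shape. Take $I=X\cup y$ and $J=x'\cup Y$. □

**Proposition 10.** *Let $h:\Gamma^*\to M$ be surjective with $h(\Gamma^+)\in\mathbf{B_1}$, let $k=|M|$, and let $u,v\in\Gamma^*$.*

1. *If $u\equiv_{2k^2}v$, then $h(u)\mathrel{\mathcal R}h(v)$.*
2. *If $u$ and $v$ lie in the same closed monomials of degree at most $2k^2$, then $h(u)=h(v)$.*

*Proof:* In both cases $u\equiv_{2k^2}v$. For "1", it suffices by symmetry to show $h(u)\le_{\mathcal R}h(v)$. If $|v|\le k$, then $v$ is a prefix of $u$, and in case "2" it equals $u$. Otherwise $u$ and $v$ share their first $k+1$ letters, and we write

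$$u=wa_1\cdots a_n,\qquad v=wb_1\cdots b_m$$

with $|w|=k$ and $n,m\ge1$. Let $\pi(u)=\delta_1\cdots\delta_n$ have vertices $z_0,\dots,z_n$, and let $\pi(v)=\delta'_1\cdots\delta'_m$ have vertices $z'_0,\dots,z'_m$. Then $z_0=z'_0$. Write $w=yz_0$ and define

$$p_i=h(y)\,e_{z_0}\,g(\delta_1)\cdots g(\delta_i),\qquad q_j=g(\delta'_{j+1})\cdots g(\delta'_m)\,h(z'_m).$$

By (2), we have $p_i\in Me_{z_i}$ and $q_j\in e_{z'_j}M$, and induction gives

$$p_i\,h(z_i)=h(wa_1\cdots a_i),\qquad q_j=h(z'_jb_{j+1}\cdots b_m). \tag{3}$$

In particular, $p_0q_0=h(v)$.

Call a position $i$ of $\pi(u)$ *red* if $p_i<_{\mathcal R}p_{i-1}$. Call a position $j$ of $\pi(v)$ *blue* if $q_{j-1}<_{\mathcal L}q_j$ or $j=m$. Since $p_0\ge_{\mathcal R}p_1\ge_{\mathcal R}\cdots$ and $q_0\le_{\mathcal L}q_1\le_{\mathcal L}\cdots$, at most $k-1$ positions are red and at most $k$ are blue.

The red set is leftmost. Indeed, suppose $\delta_{i'}=\delta_i$ with $i'<i$, and none of $i',\dots,i-1$ is red. Then $p_{i'-1}\mathrel{\mathcal R}p_{i-1}$ and $z_{i'-1}=z_{i-1}$, so $p_{i'-1}=p_{i-1}$ by Lemma 1. Hence $p_i=p_{i'}\mathrel{\mathcal R}p_{i-1}$, and $i$ is not red. The dual argument shows that the blue set is rightmost, the condition at position $m$ being vacuous.

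By Lemma 3, the two paths have the same subwords of length at most $2k-1$. Lemma 9 therefore gives positions $i_1<\dots<i_\ell$ including all red ones, and positions $j_1<\dots<j_\ell=m$ including all blue ones, such that $\delta_{i_c}=\delta'_{j_c}$ for all $c$. Put $i_0=j_0=0$.

Let $1\le c\le\ell$. No position strictly between $i_{c-1}$ and $i_c$ is red, and none strictly between $j_{c-1}$ and $j_c$ is blue. Thus $p_{i_{c-1}}\mathrel{\mathcal R}p_{i_c-1}$ and $q_{j_{c-1}}\mathrel{\mathcal L}q_{j_c-1}$. Equal edges have equal sources and targets, so $z_{i_{c-1}}=z'_{j_{c-1}}$ and $z_{i_c-1}=z'_{j_c-1}$. Lemma 1 applies and gives the first equality in

$$p_{i_{c-1}}\,q_{j_{c-1}}=p_{i_c-1}\,q_{j_c-1}=p_{i_c-1}\,g(\delta_{i_c})\,q_{j_c}=p_{i_c}\,q_{j_c}.$$

Chaining these equalities and using $z'_m=z_{i_\ell}$ and (3), we obtain

$$h(v)=p_0q_0=p_{i_\ell}\,q_m=p_{i_\ell}\,h(z_{i_\ell})=h(wa_1\cdots a_{i_\ell}).$$

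So $h(v)$ is the image of a prefix of $u$, which proves "1".

In case "2", we also have $u\in\Gamma^*z'_m$, so $z_n=z'_m=z_{i_\ell}$. No position after $i_\ell$ is red, hence $p_n=p_{i_\ell}$ by Lemma 1. Therefore $h(u)=p_n\,h(z_n)=h(v)$. □

*Proof of Theorem 4:* Lemma 6 gives "1 ⇔ 2", and Lemmas 7 and 8 give "1 ⇒ 3". For "3 ⇒ 4", take $h=\eta$.

"4 ⇒ 1": We may assume that $h$ is surjective. Let $d=2|M|^2$ and $\alpha\equiv_d\beta$, and choose linked pairs with $\alpha\in[s][e]^\omega$ and $\beta\in[t][f]^\omega$. Every finite prefix of $\alpha$ extends to a prefix of $\alpha$ in $[s]$, and likewise for $\beta$ and $[t]$. By (1), there are prefixes $u\in[s]$ and $v\in[t]$ with

$$u\equiv_d\alpha\equiv_d\beta\equiv_dv.$$

Proposition 10 yields $s\mathrel{\mathcal R}t$. Since $h$ recognizes $L$ and is $\mathcal R$-closed, $\alpha\in L\iff\beta\in L$. So $L$ is a union of $\equiv_d$-classes. There are finitely many of these, and each is a Boolean combination of open monomials of degree at most $d$. □

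## 5 The Fragment $\mathbb B\Sigma_1[<,+1,\min,\max]$ over $\Gamma^*$

The second part of Proposition 10 gives Knast's theorem, in the form of [7, Theorem 14].

**Theorem 11.** *For $L\subseteq\Gamma^*$, the following conditions are equivalent.*

1. *$L$ is a Boolean combination of closed monomials.*
2. *$L$ is definable in $\mathbb B\Sigma_1[<,+1,\min,\max]$.*
3. *$\mathrm{Synt}(L)\in\mathbf{B_1}$.*
4. *Some homomorphism $h:\Gamma^*\to M$ with $h(\Gamma^+)\in\mathbf{B_1}$ recognizes $L$.*

*Proof:* The equivalence "1 ⇔ 2" is Lemma 6 restricted to $\Gamma^*$, and "1 ⇒ 3" is Lemma 7. Under "3", the semigroup $\mathrm{Synt}(L)$ is finite, so $L$ is regular and $h_+$ satisfies "4". Under "4", we may take $h$ to be surjective. Then $L$ is a union of sets $[s]$, and each of these is a Boolean combination of closed monomials by Proposition 10. □

## 6 The Fragment $\mathbb B\Sigma_1[<,+1,\min,\max]$ over $\Gamma^\infty$

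With $\max$, the logic separates finite from infinite words, and the linked pair condition is needed only for the latter. This is [7, Theorem 15].

**Theorem 12.** *For regular $L\subseteq\Gamma^\infty$, the following conditions are equivalent.*

1. *$L$ is a Boolean combination of open and closed monomials.*
2. *$L$ is definable in $\mathbb B\Sigma_1[<,+1,\min,\max]$.*
3. *$\mathrm{Synt}(L)\in\mathbf{B_1}$, and $h_+$ is $\mathcal R^+$-closed for $L$.*
4. *Some homomorphism $h:\Gamma^*\to M$ with $h^{-1}(1)=\{1\}$ and $h(\Gamma^+)\in\mathbf{B_1}$ recognizes $L$ and is $\mathcal R^+$-closed for $L$.*

*Proof:* Lemmas 6 to 8 give "1 ⇔ 2" and "1 ⇒ 3". For "3 ⇒ 4", take $h=h_+$.

For "4 ⇒ 1", assume that $h$ is surjective, and let $\alpha$ and $\beta$ lie in the same open and closed monomials of degree at most $2|M|^2$. It suffices to show $\alpha\in L\iff\beta\in L$. Since $\Gamma^*$ is a closed monomial of degree $0$, the two words are both finite or both infinite.

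If they are finite, then $h(\alpha)=h(\beta)$ by Proposition 10. If they are infinite, then their linked pairs $(s,e)$ and $(t,f)$ satisfy $e\ne1\ne f$, and $s\mathrel{\mathcal R}t$ follows as in the proof of Theorem 4. In both cases, the assumptions on $h$ give the claim. □

## 7 The Fragment $\mathbb B\Sigma_1[<,+1,\min]$ over $\Gamma^\omega$

Restricting to infinite words gives [7, Theorem 17].

**Theorem 13.** *For regular $L\subseteq\Gamma^\omega$, conditions "3" and "4" of Theorem 12 are equivalent to each of the following.*

1. *$L$ has dot-depth one, that is, it is a Boolean combination of languages $w_1\Gamma^*w_2\cdots\Gamma^*w_n\Gamma^\omega$.*
2. *$L$ is definable in $\mathbb B\Sigma_1[<,+1,\min]$ over $\Gamma^\omega$.*

*Proof:* The languages in "1" are the intersections of open monomials with $\Gamma^\omega$, so Lemma 6 gives "1 ⇔ 2". Closed monomials are disjoint from $\Gamma^\omega$, and $\Gamma^\omega$ is the complement of the closed monomial $\Gamma^*$. Hence, for $L\subseteq\Gamma^\omega$, condition "1" is equivalent to condition "1" of Theorem 12. □

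**Corollary 14.** *Definability of a regular language is decidable in each of the four settings above.*

*Proof:* Compute $h_+$ and test Knast's identity. An inclusion $[s][e]^\omega\subseteq L$ can be tested on a single word $uv^\omega$ with $u\in[s]$ and $v\in[e]$. □

## 8 Summary

Table 2 lists the four characterizations. In each row, sufficiency follows from Proposition 10, which concerns only finite words, and monomials of degree at most $2|M|^2$ suffice.

| Signature | Models | Condition on $h_+$ | Result |
|---|---|---|---|
| $<,+1,\min$ | $\Gamma^\infty$ | $\mathbf{B_1}$ and $\mathcal R$-closed | Theorem 4 |
| $<,+1,\min,\max$ | $\Gamma^*$ | $\mathbf{B_1}$ | Theorem 11 |
| $<,+1,\min,\max$ | $\Gamma^\infty$ | $\mathbf{B_1}$ and $\mathcal R^+$-closed | Theorem 12 |
| $<,+1,\min$ | $\Gamma^\omega$ | $\mathbf{B_1}$ and $\mathcal R^+$-closed | Theorem 13 |

Table 2: Definability in $\mathbb B\Sigma_1$
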